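# Morita classification of arithmetic Dijkgraaf-Witten theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eichler showed that Morita equivalent pairs of a finite group and a 3-cocycle have dual arithmetic Dijkgraaf-Witten theories. We prove the converse for all finite groups. Here a duality is a family of unitary maps between the local state spaces that is the same at all tame places and matches the path integrals of the rings of $S$-integers. A duality over a single suitable number field already forces Morita equivalence. So Naidu's classification holds in the arithmetic setting.

## Contents

1. Introduction
2. Field theory
3. Fundamental classes
4. Classification

## 1. Introduction

Consider a finite group $G$ and a cocycle $\omega\in Z^3(G,\mathbb Q/\mathbb Z)$. Let $n$ be a sufficiently divisible natural number and $F$ an *$n$-field*, that is, a number field with a chosen primitive $n^3$-th root of unity. Arithmetic Dijkgraaf-Witten theory goes back to Kim [1] and was developed in [2] and [3]. It attaches a finite-dimensional Hilbert space $\mathcal H_v$ to each finite place $v$. To a finite set $S$ of finite places containing the divisors of $n$, it attaches the path integral

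$$\mathcal Z_S\in\bigotimes_{v\in S}\mathcal H_v .$$

This vector counts $G$-torsors over $\operatorname{spec}\mathcal O_F\setminus S$ by their local behaviour, weighted with the Chern-Simons action.

For 3-manifolds, the extended theory of $(G,\omega)$ is governed by the Drinfeld center of $\mathrm{Vec}_G^\omega$. Two such centers are equivalent exactly if the categories are Morita equivalent [4]. Naidu determined when this happens [5], and Uribe put the answer in the following form [6], which we take as the definition.

A *duality datum* consists of a finite group $K$, a finite $K$-module $A$ with dual $\hat A=\hom(A,\mathbb Q/\mathbb Z)$, cocycles $\gamma\in Z^2(K,A)$ and $\hat\gamma\in Z^2(K,\hat A)$, and a cochain $e\in C^3(K,\mathbb Q/\mathbb Z)$ with $de=\gamma\cup\hat\gamma$. It defines two pairs

$$\big(A\rtimes_\gamma K,\ k^*e+a\cup k^*\hat\gamma\big)\quad\text{and}\quad\big(\hat A\rtimes_{\hat\gamma}K,\ \hat k^*e+\hat k^*\gamma\cup\hat a\big),$$

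where $a,k,\hat a,\hat k$ are the projections. Two pairs are *Morita equivalent* if they are isomorphic to the two pairs of some datum.

Eichler asked whether this classification carries over to number fields, and proved one half of it [3]. Every datum gives isomorphisms of the local spaces that match the path integrals. The other half is the assertion that no further pairs have dual theories.

At a place $v\nmid n$, a framing identifies $\mathcal H_v$ with the state space $\mathcal H$ of the torus. A framing is essentially the choice of a uniformizer. A *duality over $F$* between two pairs is a family of unitary maps $\Theta_v:\mathcal H_v\to\mathcal H'_v$ that sends $\mathcal Z_S$ to $\mathcal Z'_S$ for every $S$ and is given by one map $\mathcal H\to\mathcal H'$ at all framed places $v\nmid n$. Eichler's isomorphisms are dualities in this sense.

**Theorem.** Let $(G,\omega)$ and $(G',\omega')$ be pairs of a finite group and a 3-cocycle, and let $n$ be sufficiently divisible. The following are equivalent:

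1. The pairs are Morita equivalent.
2. There is a duality between them over every $n$-field.
3. There is a duality between them over at least one rich $n$-field.

An $n$-field is rich if it has certain unramified extensions, see definition 3.1. This condition depends only on $n$, and rich fields exist by theorem 3.2. Some comments:

- The groups need not be solvable.
- A duality is not assumed to respect Wilson lines, the $S$-matrix, or the fusion product. At the divisors of $n$, the only local condition is unitarity.
- The proof uses that the map is the same at all tame places. We do not know whether this condition can be dropped.
- Eichler's dualities are Poisson summation formulas for an abelian normal subgroup, the mechanism that also underlies O'Dorney's reflection theorems [7]. By the theorem, every dual pair arises from this mechanism.

The main difficulty is that fundamental groups of number rings cannot be prescribed. Ramification at one new prime may create an unknown number of nonsolvable extensions. Section 4.1 uses only that this number is an integer, and reduces the problem to nilpotent normal subgroups. Section 4.2 removes the remaining unwanted torsors by an analogue of Dehn surgery. This recovers the modular group and the fusion product on a subspace of $\mathcal H$, from which section 4.3 extracts a duality datum. Section 4.4 identifies the dual of this datum with the given pair, using the extensions constructed in section 3.

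Several ideas come from elsewhere. Changing Selmer groups by auxiliary primes is a standard technique, see for example [8]. The positivity step in lemma 4.6 is modelled on Glauberman's class sum correspondence for integral group rings. The structure found in lemma 4.11 is the one by which Naidu and Nikshych describe Lagrangian subcategories [4], and lemma 4.12 is a version of Uribe's normal form [6]. The last step is Lovász's method of counting homomorphisms [9]. Examples of nonzero arithmetic Chern-Simons invariants are given in [10], and Sawin and Wood study the distribution of the underlying fundamental classes [11].

## 2. Field theory

All cochains are normalized. Two pairs are isomorphic if a group isomorphism matches their cohomology classes. Hermitian products are linear in the first variable, and $\mathbf e(t)=\exp(2\pi it)$. For Galois cohomology and Poitou-Tate duality, see [12].

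Call $n$ *admissible* for $(G,\omega)$ if $n$ is even, $\#G$ divides $n$, and $\omega$ takes values in $R=\frac1n\mathbb Z/\mathbb Z$. Let $F$ be an $n$-field. The set of places dividing $n$ is denoted by $S_n$. These places are called *wild*, and the other finite places *tame*. Write $\Gamma_F$ and $\Gamma_v$ for the global and local Galois groups, and $\Gamma_S$ for the largest quotient of $\Gamma_F$ unramified outside $S$.

The root of unity identifies $\frac1{n^3}\mathbb Z/\mathbb Z$ with $\mu_{n^3}$. So for $m\mid n^3$, the local invariant gives a trace $\mathrm{tr}_v$ on $H^2(\Gamma_v,\frac1m\mathbb Z/\mathbb Z)$. For $m\mid n^2$ and characters $\psi,\psi':\Gamma_v\to\mathbb Z/m$, set

$$(\psi,\psi')_v=m\cdot \mathrm{tr}_v\big(\tfrac1m\psi\cup\psi'\big)\in\mathbb Z/m .$$

This pairing is perfect. It is alternating, since $-1$ is an $m$-th power. By reciprocity, its sum over all places vanishes on global characters.

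**Definition 2.1.** Let $\rho:\Gamma_v\to G$ be a homomorphism. The cochains $c\in C^2(\Gamma_v,R)$ with $dc=\rho^*\omega$, modulo cocycles of trace zero, form an $R$-torsor. Denote the associated Hermitian line by $\mathcal L(\rho)$ and the unit vector given by $c$ by $[c]$. An element $g\in G$ maps $\mathcal L(\rho)$ to $\mathcal L(g\rho g^{-1})$ by adding $\rho^*h_g(\omega)$, where

$$h_g(\omega)(s,t)=\omega(g^{-1},gsg^{-1},gtg^{-1})-\omega(s,g^{-1},gtg^{-1})+\omega(s,t,g^{-1}).$$

The *state space* $\mathcal H_v$ consists of the $G$-invariant sections of $\mathcal L$, with product

$$\langle f,f'\rangle=\frac1{\#G}\sum_\rho\langle f(\rho),f'(\rho)\rangle .$$

**Definition 2.2.** Let $S\supseteq S_n$ be finite and $\rho:\Gamma_S\to G$ a homomorphism. Since $H^3(\Gamma_S,R)=0$, there is a cochain $c$ with $dc=\rho^*\omega$. By reciprocity, $\mathrm{cs}(\rho)=\bigotimes_{v\in S}[c_{|v}]$ does not depend on $c$. The *path integral* $\mathcal Z_S$ is the vector that satisfies

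$$\langle f,\mathcal Z_S\rangle=\frac1{\#G}\sum_{\rho:\Gamma_S\to G}\langle f(\rho_{|S}),\mathrm{cs}(\rho)\rangle$$

for all $f\in\bigotimes_{v\in S}\mathcal H_v$. Denote this number by $Z(f)$.

These are the definitions of [3, section 3.1]. If $f=\bigotimes f_v$, we say that $f_v$ is *inserted* at $v$.

If $\rho:\Gamma_v\to G$ is unramified, then $c$ can be inflated from $\hat{\mathbb Z}$. The resulting *canonical vector* $[c]$ does not depend on the choice. So a class function $\varphi$ on $G$ defines an element of $\mathcal H_v$, which is $\varphi(\rho(\mathrm{Frob}_v))$ times the canonical vector at unramified $\rho$ and zero elsewhere. Inserting $\varphi$ at a tame place $w$ keeps only the $\rho$ unramified at $w$ and multiplies their terms by $\varphi(\rho(\mathrm{Frob}_w))$.

Write $1_\Sigma$ for the indicator function of a conjugation invariant subset $\Sigma$. Set

$$u=1_G\quad\text{and}\quad\delta=1_{\{1\}} .$$

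Inserting $u$ at an additional place does not change $Z$.

By Hermite-Minkowski, there are only finitely many $\rho:\Gamma_S\to G$. Fix one of them. By Chebotarev, one can insert indicator functions of conjugacy classes at finitely many further places so that exactly the homomorphisms elementwise conjugate to $\rho$ survive. We call this *isolating* $\rho$. All survivors have the same kernel as $\rho$.

### 2.1. Tame places

In definition 2.1, replace $\Gamma_v$ by $\mathbb Z^2$ and the trace by evaluation on the fundamental class of the torus. This defines a Hilbert space $\mathcal H$ of sections over the commuting pairs $\alpha=(z,x)$ in $G$. Its lines do not change if cochains with values in $\mathbb Q/\mathbb Z$ are allowed. Inflation from $\mathbb Z$ gives canonical vectors at the pairs $(1,x)$ and $(z,1)$, and we use them to read values at these pairs as numbers.

The group $\mathrm{GL}_2(\mathbb Z)$ acts on $\mathcal H$. Elements of determinant $1$ act unitarily and the others antiunitarily. Let $T$ and $J$ be the operators induced by $(z,x)\mapsto(z,zx)$ and $(z,x)\mapsto(x,z)$. Then $T$ and $JTJ$ generate the action of $\mathrm{SL}_2(\mathbb Z)$.

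**Definition 2.3.** Let $v$ be tame and $\nu_v:\Gamma_v\to\mathbb Z/n^2$ the unramified character sending Frobenius to $1$. A *framing* of $v$ is a character $\kappa:\Gamma_v\to\mathbb Z/n^2$ with $(\kappa,\nu_v)_v=1$. A *meridian* $m_v$ and a *longitude* $\ell_v$ are elements of $\Gamma_v$ on which $(\kappa,\nu_v)$ takes the values $(1,0)$ and $(0,1)$.

Any two framings differ by a multiple of $\nu_v$.

**Lemma 2.4.** A framing of $v$ induces an isometry $\mathcal H_v\simeq\mathcal H$. Changing the framing changes it by a power of $T$.

*Proof.* The residue cardinality is $1$ modulo $n$, and $\#G$ divides $n$. So every $\rho:\Gamma_v\to G$ has abelian image and equals $z^\kappa x^{\nu_v}$ for a unique commuting pair.

This pair defines a map $(\mathbb Z/n^2)^2\to G$ that factors through $(\mathbb Z/n)^2$. Inflation from $\mathbb Z/n$ to $\mathbb Z/n^2$ kills $H^i(\mathbb Z/n,R)$ for $i\ge2$. By the Künneth formula, the pullback of $\omega$ to $(\mathbb Z/n^2)^2$ is therefore $dc$ for some $c$ with values in $R$. Identify the two lines by matching the pullbacks of $c$ to $\Gamma_v$ and to $\mathbb Z^2$.

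Two choices of $c$ differ by a class in $H^2((\mathbb Z/n^2)^2,R)$. This group is generated by the cup product of the coordinates and by two classes inflated from the factors. The cup product has trace $1/n$ on both sides. The other two classes vanish on $\mathbb Z^2$. They vanish on $\Gamma_v$ because, by Kummer theory, characters with values in $\mathbb Z/n^2$ lift to $\mathbb Z/n^3$. So the identification is well-defined. By construction, it is compatible with conjugation and with changes of coordinates. $\square$

### 2.2. Duality

Objects attached to a second pair $(G',\omega')$ carry a prime. Assume $n$ is admissible for both pairs.

**Definition 2.5.** A *duality over $F$* is a family of unitary maps $\Theta_v:\mathcal H_v\to\mathcal H'_v$, one for each finite place, such that:

- $\bigotimes_{v\in S}\Theta_v$ sends $\mathcal Z_S$ to $\mathcal Z'_S$ for every finite $S\supseteq S_n$
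- There is a map $\theta:\mathcal H\to\mathcal H'$ with $\Theta_v=\theta$ for every tame $v$ and every framing of $v$

In particular, $Z'(\Theta f)=Z(f)$ for all $f$, and $\theta$ commutes with $T$. Composites and inverses of dualities are dualities. If $\omega'=\omega+db$ with $b\in C^2(G,R)$, then adding $\rho^*b$ is a duality [3, corollary 3.18].

**Proposition 2.6.** (Eichler) Consider a duality datum such that $n$ is admissible for both of its pairs. Then there is a duality between these pairs over every $n$-field. Its tame part is

$$\theta(f)(\hat\alpha)=\frac1{\#A}\sum_{k\circ\alpha=\hat k\circ\hat\alpha}f(\alpha),$$

where $\mathcal L(\alpha)$ is identified with $\mathcal L(\hat\alpha)$ by $[c]\mapsto[c-\alpha^*a\cup\hat\alpha^*\hat a]$.

*Proof.* At any place $v$, let $\Theta_v$ be given by the same formula, multiplied by the square root of the Euler characteristic $\chi(\Gamma_v,A)$. By [3, theorem 4.9 and lemma 3.27], these maps send path integrals to path integrals. Without the normalizing factor, the adjoint is the sum in the opposite direction, and by [3, lemma 3.31] the composite of the two sums is $\chi(\Gamma_v,A)^{-1}$. So $\Theta_v$ is unitary. At a tame place, $\chi(\Gamma_v,A)=1$. The cochain $a\cup\hat a$ is defined on the fiber product of the two groups over $K$, so the formula is compatible with lemma 2.4. $\square$

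## 3. Fundamental classes

Let $n$ be even and $Q$ any finite group. Call $\rho:\Gamma_F\to Q$ *split at $n$* if it is trivial on $\Gamma_v$ for all $v\in S_n$. Suppose $\rho$ is unramified everywhere and $\eta\in Z^3(Q,R)$. Then $\mathrm{cs}(\rho)$, formed with $\eta$, equals $\mathbf e(\mathrm{CS}(\rho,\eta))$ times the product of the canonical vectors. The number $\mathrm{CS}(\rho,\eta)\in R$ depends only on the class of $\eta$, and not on $S$. For a $Q$-torsor over a finite étale $F$-algebra, define it as the sum over the factors.

**Definition 3.1.** A torsor *represents* $\tau\in H_3(Q,\mathbb Z)$ if it is unramified, split at $n$, and satisfies $\mathrm{CS}(\rho,\eta)=\langle\eta,\tau\rangle$ for all $\eta\in H^3(Q,R)$. An $n$-field $F$ is *rich* if, for every group $Q$ of order dividing $n$, every class in $H_3(Q,\mathbb Z)$ is represented by a surjection $\Gamma_F\to Q$.

**Theorem 3.2.** For every finite group $Q$ and every $\tau\in H_3(Q,\mathbb Z)$, there is an $n$-field $F$ with a surjection $\Gamma_F\to Q$ representing $\tau$. In particular, rich $n$-fields exist.

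The proof specializes covers of curves. Let $C$ be a smooth, projective, geometrically connected curve over an $n$-field $F$, and $\mathcal P\to C$ a $Q$-torsor. A class $\eta\in H^3(Q,R)$ gives a class in $H^3(C,\mu_n)$. Its pushforward to $H^1(F,\mathbb Z/n)$ is a character $\chi_\eta:\Gamma_F\to\mathbb Z/n\simeq R$.

**Lemma 3.3.** Let $f:C\to\mathbb P^1$ be nonconstant and étale over $0$. Denote by $\mathcal P_t$ the restriction of $\mathcal P$ to $f^{-1}(t)$. Assume $\mathcal P_0$ is unramified and split at $n$. For every $g\in\Gamma_F$, there is $t\in F$ such that $\mathcal P_t$ is unramified, split at $n$, and satisfies

$$\mathrm{CS}(\mathcal P_t,\eta)=\mathrm{CS}(\mathcal P_0,\eta)+\chi_\eta(g)$$

for all $\eta$. If $\mathcal P$ is connected, $t$ can be chosen so that $\mathcal P_t$ is connected.

*Proof.* Choose $S\supseteq S_n$ so large that, over $U=\operatorname{spec}\mathcal O_F\setminus S$, the curve extends to a smooth proper curve $\mathcal C$, the torsor extends, and $f$ extends to a finite flat map to $\mathbb P^1_U$. For $v\in S$, choose an étale neighbourhood $Y_v$ of $0$ in $\mathbb A^1_{F_v}$, with an $F_v$-point over $0$, over which $f$ and the torsor become constant. Set $Y=\bigsqcup Y_v$.

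On each component of $f^{-1}Y$, the torsor is pulled back from an unramified torsor over a local field. The group $\hat{\mathbb Z}$ has no cohomology in degrees 2 and 3. So $\eta$ has a canonical lift to the relative group $H^3(\mathcal C,f^{-1}Y;\mu_n)$. Let

$$\xi\in H^3(\mathbb P^1_U,Y;\mu_n)$$

be its trace under $f$, see [13, XVII.6.2.3].

Suppose $t\in F$ is close to $0$ at every $v\in S$. Then $t$ lifts to $Y_v(F_v)$ near the base point, and it extends to a section $U\to\mathbb P^1_U$. This gives a class $t^*\xi\in H^3_c(U,\mu_n)=R$. The torsor $\mathcal P_t$ is unramified outside $S$ and has the same completions at $S$ as $\mathcal P_0$. The trace commutes with base change, and corestriction preserves local invariants. Therefore $t^*\xi=\pm\mathrm{CS}(\mathcal P_t,\eta)$. All signs in this proof depend only on conventions.

Since $H^3(U,\mu_n)=0$, the image of $\xi$ in $H^3(\mathbb P^1_U,\mu_n)$ is $[\infty]\cup\chi_\eta$. The section $\infty$ misses $Y$, so $[\infty]$ is a relative class, and $\xi-[\infty]\cup\chi_\eta$ comes from some $b\in H^2(Y,\mu_n)$. Hence

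$$\mathrm{CS}(\mathcal P_t,\eta)=\pm\sum_{v\in S}\mathrm{inv}_v\,b(t)\ \pm\sum_{w\notin S}\max(0,-\mathrm{ord}_w t)\,\chi_\eta(\mathrm{Frob}_w).$$

The first sum is locally constant in $t$. Choose $w\notin S$ whose Frobenius agrees with $g^{\pm1}$ under all $\chi_\eta$. By strong approximation, there is a $t$ close to $0$ at $S$ that has a simple pole at $w$ and is integral elsewhere. This shows the first claim. The second follows since Hilbert's irreducibility theorem is compatible with strong approximation [14]. $\square$

Call a closed point of $C$ *trivial* if the torsor is trivial over it. There are infinitely many trivial points. Indeed, take a nonconstant function that generates the function field of a component of $\mathcal P$ over $F(C)$. The points in almost all of its fibers over $F$ have the same residue fields as their images in $C$. Moreover, every reduced divisor of large degree is the divisor of zeroes of a function.

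*Proof of theorem 3.2.* First represent $\tau$ by a surface bundle. There is a closed oriented 3-manifold $M\to BQ$ with class $\tau$. By Alexander's theorem, $M$ has an open book decomposition with page $\Sigma_0$ and monodromy $\phi_0$. Arrange that the map to $BQ$ is constant on the normal discs of the binding. Attach $\Sigma_0\times D^2$ to $M\times[0,1]$ along the neighbourhood $\partial\Sigma_0\times D^2$ of the binding, and extend the map using its restriction to a page.

This is a bordism over $BQ$ from $M$ to the mapping torus of $\phi=\phi_0\cup\mathrm{id}$ on the double $\Sigma$ of $\Sigma_0$. After stabilizing the open book, $\Sigma$ has genus at least 2. Take a base point on $\partial\Sigma_0$. The circle through it has trivial holonomy, so $\phi$ fixes the homomorphism $\rho_\Sigma:\pi_1\Sigma\to Q$.

Take a smooth connected variety over $\overline{\mathbb Q}$ with a family of pointed curves whose monodromy is the whole mapping class group of the pointed surface $\Sigma$. The universal curve over the Hilbert scheme of tricanonical curves is an example. Pass to the finite étale cover $B$ that corresponds to the stabilizer of $\rho_\Sigma$. The total space over $B$ has fundamental group $\pi_1\Sigma\rtimes\pi_1B$. Extend $\rho_\Sigma$ trivially to the second factor. By the Riemann existence theorem, this gives a $Q$-torsor over the total space, and everything descends to an $n$-field.

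Pushforward to $B$ gives characters $\chi_\eta$ of $\pi_1B$. Use a complex embedding that sends the chosen root of unity to $\mathbf e(1/n^3)$. On a loop with monodromy $\phi$, the value of $\chi_\eta$ is $\pm\langle\eta,\tau\rangle$, with a sign independent of $\eta$. Apply Hilbert's irreducibility theorem to a generically finite map from $B$ to an affine space. It gives a closed point whose Galois group has the same image under $(\chi_\eta)_\eta$ as $\pi_1B$. The fiber over this point is a curve $C$ over an $n$-field $F$, with an element $g\in\Gamma_F$ such that $\chi_\eta(g)=\langle\eta,\tau\rangle$ for all $\eta$.

Apply lemma 3.3 to a function whose zeroes are simple and trivial. The result is a torsor over a finite étale $F$-algebra $E$ that represents $\tau$.

It remains to make this torsor connected. Following Serre [15], choose a representation $V$ of $Q$ over $F$ such that $Q$ acts freely on $\mathbb P(V)$ outside a closed subset of codimension at least 2. By Hilbert 90, the factors of $E$, together with their torsors, occur as distinct closed points of the quotient of the free locus. A general complete intersection curve of large degree in $\mathbb P(V)/Q$ through these points is smooth and lies in that quotient. Its preimage in $\mathbb P(V)$ is a complete intersection, so it is geometrically connected. Take a function on this curve whose divisor of zeroes consists of $\operatorname{spec}E$ and further trivial points, each with multiplicity one. Lemma 3.3 with $g=1$ gives a connected torsor representing $\tau$.

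For the last claim, take one copy of $Q$ for each of the finitely many $(Q,\tau)$ with $\#Q$ dividing $n$. Apply the first claim to their product and the sum of the classes $\tau$. $\square$

## 4. Classification

**Theorem 4.1.** Let $(G,\omega)$ and $(G',\omega')$ be pairs. There is an integer $n_0$ such that, for every multiple $n$ of $n_0$, the following are equivalent:

1. The pairs are Morita equivalent.
2. There is a duality between them over every $n$-field.
3. There is a duality between them over at least one rich $n$-field.

*Proof.* Choose $n_0$ admissible for both pairs. If the pairs are Morita equivalent, fix a datum and cochains relating its cocycles to $\omega$ and $\omega'$, and let $n_0$ clear their denominators. Finitely many further conditions on $n_0$, which depend only on the pairs, are imposed at the start of section 4.2 and after lemma 4.12.

Proposition 2.6 shows that (1) implies (2), and theorem 3.2 shows that (2) implies (3). Assume (3), with duality $\Theta$. Proposition 4.10 gives $\#G=\#G'$. By lemmas 4.11 and 4.12, there is a datum whose first pair is isomorphic to $(G',\omega')$ and whose duality sends $\theta\delta$ to $\delta$. The composite is a duality from $(G,\omega)$ to the second pair of the datum that sends $\delta$ to $\delta$. By lemma 4.13, these two pairs are isomorphic. $\square$

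In sections 4.1 to 4.4, $F$ is a rich $n$-field and $\Theta$ is a duality over $F$ with tame part $\theta$.

### 4.1. Wilson lines

For $\pi\in F^\times$, let $\kappa_\pi:\Gamma_F\to\mathbb Z/n^2$ be the Kummer character, with the sign for which $(\kappa_\pi,\nu_v)_v=\mathrm{ord}_v\pi$ at tame places. Call $\pi$ *$S$-trivial* if it is an $n^2$-th power at every place of $S$. Then $\kappa_\pi$ vanishes on $\Gamma_v$ for $v\in S$. An ideal has an $S$-trivial generator if it is trivial in the ray class group of a sufficiently large modulus supported on $S$.

Consider two groups, each with a list of commuting *boundary pairs*:

- $\Delta_2=\mathbb Z^2$ with generators $z,x$ and boundary pairs $(z,x)$ and $(x,z)$
- $\Delta_3=\langle z\rangle\times\langle x_1,x_2,x_3\mid x_1x_2x_3\rangle$ with boundary pairs $(z,x_i)$ for $i=1,2,3$

They are the fundamental groups of the complement of the Hopf link and of a pair of pants times a circle.

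**Lemma 4.2.** Let $Q$ be the quotient $(\mathbb Z/l)^2$ of $\Delta_2$, or a quotient $\mathbb Z/l\times Q_0$ of $\Delta_3$, where $l$ and $\#Q_0$ divide $n$. There is a set $P$ of framed tame places $v_i$, one for each boundary pair, and a surjection $\rho:\Gamma_F\to Q$ with the following properties. It is split at $n$, it is unramified outside $P$, and it restricts to the $i$-th boundary pair on $\Gamma_{v_i}$.

*Proof.* For $\Delta_2$, choose a prime $v_1=(\pi_1)$ with $\pi_1$ being $S_n$-trivial. The character $\kappa_{\pi_1}$ is totally ramified at $v_1$, so its field is linearly disjoint from the ray class fields with modulus supported on $S_n$. Hence there is a prime $v_2=(\pi_2)$, with $\pi_2$ also $S_n$-trivial, at which $\kappa_{\pi_1}$ restricts to $\nu_{v_2}$. By reciprocity, $\kappa_{\pi_2}$ restricts to $\nu_{v_1}$ at $v_1$. Frame $v_i$ by $\kappa_{\pi_i}$ and take $\rho=z^{\kappa_{\pi_1}}x^{\kappa_{\pi_2}}$.

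For $\Delta_3$, richness gives an unramified surjection $\rho_0:\Gamma_F\to Q_0$ that is split at $n$. Lift the $x_i$ to elements $g_i\in\Gamma_F$ with $g_1g_2g_3=1$. Choose distinct primes $v_i$ with Frobenius $g_i$ in the compositum of the field of $\rho_0$ and a large ray class field. Then $v_1v_2v_3=(\pi)$ for an $S_n$-trivial $\pi$. Frame each $v_i$ by $\kappa_\pi$ and take $\rho=(\kappa_\pi,\rho_0)$. $\square$

**Lemma 4.3.** Let $h\in\mathcal H$. Assume $Z(h\otimes f)=0$ whenever $h$ is inserted at a framed tame place and $f$ at other places. Then $h=0$.

*Proof.* Suppose $h(z,x)\neq0$. Compose the surjection onto $(\mathbb Z/n)^2$ from lemma 4.2 with the pair $(z,x)$ to get $\rho:\Gamma_F\to G$. Insert $h$ at $v_1$ and $\delta$ at the wild places. At $v_2$, insert the restriction of $Jh$ to the conjugacy class of $(x,z)$. Then isolate $\rho$.

A surviving homomorphism has the same kernel as $\rho$ and is conjugate to it on $\Gamma_{v_2}$. Since $\Gamma_{v_2}$ surjects onto the image, it is conjugate to $\rho$. All conjugates contribute the same nonzero number, a contradiction. $\square$

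By richness, fix a surjection $\rho':\Gamma_F\to G'$ that represents $0$. Isolating $\rho'$ leaves its composites with the class preserving automorphisms of $G'$. All of them are unramified, split at $n$, and have Chern-Simons invariant zero. So they contribute equally when $\delta$ is inserted at the wild places and arbitrary vectors at tame places.

**Lemma 4.4.**

1. $\theta u=u'$.
2. Suppose $\theta\varphi=\varphi'$ for class functions $\varphi,\varphi'$. Then $\theta$ intertwines the operators that multiply a section at $(z,x)$ by $\varphi(x)$ and by $\varphi'(x)$. The same holds with $z$ in place of $x$.
3. Suppose $\theta1_\Sigma=1_{\Sigma'}$ and $\Sigma$ is a subgroup. Then $\Sigma'$ is a subgroup.

*Proof.* For (1), note that $Z'(\theta u\otimes\Theta f)=Z(f)=Z'(u'\otimes\Theta f)$, and apply lemma 4.3.

For (2), fix insertions at a set $S$ containing a framed place $v$. Choose $w\notin S$ whose Frobenius agrees with $\ell_v$ under all homomorphisms from $\Gamma_S$ to $G$ and $G'$. Inserting $\varphi$ at $w$ has the same effect as multiplying the insertion at $v$ by $\varphi(x)$. The same is true for $\varphi'$ in the second theory. Now apply lemma 4.3. For the variable $z$, use $m_v$.

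For (3), the set $\Sigma'$ is nonempty. Take $\rho'(g_1),\rho'(g_2)\in\Sigma'$. In the second theory, insert $\delta$ at the wild places and isolate $\rho'$, using a set of places $S$. Choose three further primes whose Frobenius elements agree with $g_1,g_2,g_1g_2$ under all homomorphisms from $\Gamma_S$ to $G$ and $G'$. Insert $1_{\Sigma'},1_{\Sigma'},u'-1_{\Sigma'}$ there. In the first theory, every term vanishes because $\Sigma$ is a subgroup. In the second, the result is a nonzero multiple of $1-1_{\Sigma'}(\rho'(g_1g_2))$. So $\Sigma'$ is closed under products. $\square$

The next lemma is the step that handles unknown extensions. We will need it for maps that are not unitary.

**Lemma 4.5.** Let $X=M_1/M_2$ be a chief factor of $G$ and $C\subseteq G$ its centralizer. Fix a framing of each tame place. Let $\Phi_v:\mathcal H_v\to\mathcal H'_v$ be linear isomorphisms that equal one map $\Phi$ at all tame places. Assume $Z'(\bigotimes\Phi_vf_v)=Z(\bigotimes f_v)$ for all insertions, and $\Phi^\dagger u'=u$. Then the values $(\Phi1_C)(1,x)$ are algebraic integers.

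*Proof.* For each conjugacy class $\mathfrak c$ of $G$, the product $\langle\Phi1_{\mathfrak c},u'\rangle=\langle1_{\mathfrak c},u\rangle$ is nonzero. So there are distinct tame primes $w_{\mathfrak c}$ such that $\Phi1_{\mathfrak c}$ does not vanish at the restriction of $\rho'$ to $w_{\mathfrak c}$. Fix $x\in G'$ and set $\lambda=(\Phi1_C)(1,x)$.

For $j\ge0$, choose further primes $v_1,\dots,v_j$ at which the Frobenius under $\rho'$ is conjugate to $x$. In the second theory, insert $\delta$ at the wild places, $\Phi1_{\mathfrak c}$ at $w_{\mathfrak c}$, and $\Phi1_C$ at each $v_i$. Then isolate $\rho'$ using a set of primes $W$. The result is $c\lambda^j$, where $c\neq0$ does not depend on $j$.

Now compute the same number in the first theory. It has the form

$$c\lambda^j=\sum_{\rho\in\mathcal R}b(\rho)\prod_{i=1}^j1_C(\rho(\mathrm{Frob}_{v_i})).\tag{4.1}$$

Here $b(\rho)$ is the contribution of $S_n\cup W$, and $\mathcal R$ is the set of $\rho:\Gamma_{S_n\cup W}\to G$ whose Frobenius at $w_{\mathfrak c}$ lies in $\mathfrak c$ for every $\mathfrak c$. A proper subgroup cannot meet every conjugacy class, so all $\rho\in\mathcal R$ are surjective.

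We claim that $\mathcal R$ has a partition with two properties. First, $\rho^{-1}(C)$ is constant on each part. Second, each part is of the form $\{\rho\in\mathcal R\mid\rho(g)\in\Sigma\}$ for some $g\in\Gamma_{S_n\cup W}$ and some conjugation invariant $\Sigma\subseteq G$.

Suppose $X$ is nonabelian. Partition $\mathcal R$ by the subgroup $\rho^{-1}(C)$, and fix one of these subgroups $\Gamma_0$. The group $G/C$ has a unique minimal normal subgroup, which is isomorphic to $X$ and hence perfect. The other subgroups have the same index as $\Gamma_0$, so their images in the quotient by $\Gamma_0$ contain this minimal normal subgroup. Taking iterated commutators shows the same for their intersection. Choose $g$ in this intersection but not in $\Gamma_0$, and set $\Sigma=G\setminus C$.

Suppose $X$ is abelian. Each $\rho\in\mathcal R$ makes $X$ into a simple Galois module $X_\rho$, on which exactly $\rho^{-1}(C)$ acts trivially. Partition $\mathcal R$ by the isomorphism class of $X_\rho$. Take a class $\mathfrak c\subseteq M_1\setminus M_2$ and a Frobenius element $g_0$ at $w_{\mathfrak c}$. Then $\rho(g_0)$ has nonzero image in $X$ for every $\rho\in\mathcal R$. By the density theorem, some element $\sum n_is_i$ of the integral group ring acts as the identity on a given $X_\rho$ and as zero on those not isomorphic to it. Take $g=\prod(s_ig_0s_i^{-1})^{n_i}$ and $\Sigma=G\setminus M_2$. This proves the claim.

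The product in (4.1) is constant on each part, with value $0$ or $1$. The sum of $b(\rho)$ over one part is again a value of $Z$: omit the primes $v_i$, and insert $1_\Sigma$ at a single new prime with Frobenius $g$. Compute this value in the second theory. Apart from indicator functions, the only insertions are the vectors $\Phi1_{\mathfrak c}$ and one vector $\Phi1_\Sigma$. Each nonzero term is therefore $1/\#G'$ times an $n$-th root of unity times a product of one coordinate of each of these vectors.

The number of terms is unknown, but all of them lie in a finitely generated subgroup of $\mathbb C$ that does not depend on $j$. So this subgroup contains $c\,\mathbb Z[\lambda]$, and $\lambda$ is an algebraic integer. $\square$

**Lemma 4.6.** Let $C$ be the centralizer of a chief factor of $G$. Then $\theta1_C=1_{C'}$ for a normal subgroup $C'$ of $G'$.

*Proof.* Set $\lambda_x=(\theta1_C)(1,x)$. By lemma 4.5, these numbers are algebraic integers. Since $\langle1_C,1_C\rangle=\langle1_C,u\rangle$, unitarity and $\theta u=u'$ give

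$$\sum_x|\lambda_x|^2\le\sum_x\lambda_x,\tag{4.2}$$

with equality if and only if $\theta1_C$ vanishes at all pairs with $z\neq1$.

We show that (4.2) also holds for the conjugates. Let $\iota$ be an automorphism of $\mathbb C$, acting on $\mu_n$ as the $s$-th power. The rule $\lambda[c]\mapsto\iota(\lambda)[sc]$ defines semilinear bijections from the state spaces for $\omega,\omega'$ to those for $s\omega,s\omega'$. They preserve path integrals and indicator functions. They also commute with Hermitian products against vectors with cyclotomic coordinates. So the conjugate family $\Phi_v=\iota\Theta_v\iota^{-1}$ satisfies

$$\Phi\mathcal Z_S=\mathcal Z'_S,\quad\Phi^\dagger\mathcal Z'_S=\mathcal Z_S,\quad\Phi u=u',\quad\Phi^\dagger u'=u$$

for the cocycles $s\omega$ and $s\omega'$.

The positive operator $\Phi^\dagger\Phi$ therefore fixes $\mathcal Z_S$ and $u$, and so do its real powers. Hence lemma 4.5 applies to the family $\Phi_v(\Phi_v^\dagger\Phi_v)^t$ for every real $t$. The resulting values at $(1,x)$ are algebraic integers and depend continuously on $t$, so they are constant. For $t=0$ they are $\iota(\lambda_x)$. For $t=-1/2$ the family is unitary. So the $\iota(\lambda_x)$ satisfy (4.2).

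Write $\mathrm{av}$ for the average over the conjugates. A nonzero algebraic integer $\lambda$ has $\mathrm{av}|\lambda|\ge1$, so

$$\mathrm{av}|\lambda|^2\ge(\mathrm{av}|\lambda|)^2\ge\mathrm{av}|\lambda|\ge\mathrm{av}\,\lambda,$$

with equality throughout only for $\lambda=1$. Averaging (4.2) now gives $\lambda_x\in\{0,1\}$, and hence equality in (4.2). So $\theta1_C$ is an indicator function, and lemma 4.4 (3) finishes the proof. $\square$

For a normal subgroup $N$, let $\mathcal H(N)\subseteq\mathcal H$ consist of the sections supported on $N\times N$.

**Proposition 4.7.** There are normal subgroups $N\subseteq G$ and $N'\subseteq G'$, centralizing all chief factors of $G$ and $G'$ respectively, such that $\theta1_N=1_{N'}$ and $\theta\mathcal H(N)=\mathcal H'(N')$.

*Proof.* Consider the pairs of normal subgroups with $\theta1_N=1_{N'}$. The pair $(G,G')$ is one of them, and by lemma 4.4 (2) they are closed under intersection. Take the smallest. Lemma 4.6, applied to $\Theta$ and to $\Theta^{-1}$, shows that it centralizes all chief factors. By lemma 4.4 (2), the map $\theta$ intertwines the projections onto $\mathcal H(N)$ and $\mathcal H'(N')$. $\square$

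### 4.2. Links

Let $\Delta$ be $\Delta_2$ or $\Delta_3$. It has cohomological dimension 2, and its boundary tori sum to zero in $H_2(\Delta,\mathbb Z)$. So definition 2.2 applies to homomorphisms $\beta:\Delta\to G$. It gives the multilinear form

$$Z_\Delta(f_1,f_2,\dots)=\frac1{\#G}\sum_{\beta:\Delta\to G}\Big\langle\bigotimes_if_i(\beta_i),\mathrm{cs}(\beta)\Big\rangle$$

on $\mathcal H$, where $\beta_i$ is the image of the $i$-th boundary pair. In particular $Z_{\Delta_2}(f_1,f_2)=\langle f_1,Jf_2\rangle$.

The profinite completion of $\Delta$ also has cohomological dimension 2. So there is a finite quotient $Q=(\mathbb Z/l)^2$ or $Q=\mathbb Z/l\times Q_0$ such that:

- Every homomorphism from $\Delta$ to a group of order at most $\max(\#G,\#G')$ factors through $Q$
- For every homomorphism $\beta$ from $\Delta$ to $G$ or $G'$, the pulled back cocycle on $Q$ is a coboundary $dc_\beta$

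Choose $n_0$ divisible by $l$, by $\#Q_0$, and by the denominators of the $c_\beta$. Take $P$ and $\rho:\Gamma_F\to Q$ from lemma 4.2. Computing with $c_\beta$ shows

$$\mathrm{cs}(\beta\circ\rho)=\mathrm{cs}(\beta)\otimes(\text{canonical vectors at the places outside }P).\tag{4.3}$$

In what follows, $p$ runs over the primes dividing $\#G\cdot\#G'$. For each $p$ and each wild $v$, fix a Lagrangian subspace $\Lambda_v\subseteq H^1(\Gamma_v,\mathbb F_p)$. Set $\Lambda=\bigoplus_{v\in S_n}\Lambda_v$.

**Lemma 4.8.** There are finite sets $D_1$ and $D_2\neq\emptyset$ of framed tame places outside $P$, with $\rho$ trivial at the places of $D_1$, such that for every $p$ and every character $\psi:\Gamma_F\to\mathbb F_p$:

1. Suppose $\psi$ is unramified outside $S_n\cup P\cup D_1$, vanishes on the longitudes at $D_1$, and has wild restriction in $\Lambda$. Then $\psi$ factors through $\rho$.
2. Suppose $\psi$ is unramified outside $S_n\cup D_2$ and vanishes on the longitudes at $D_2$. Then its wild restriction lies in $\Lambda$, and it is zero only if $\psi=0$.

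*Proof.* Each set is built one place at a time. For the current set, let $E_p$ be the space of characters satisfying the hypotheses of the statement in question. Vanishing on $\ell_w$ means lying in the line spanned by the framing. This line is Lagrangian, and by choice of the framing it can be any ramified line, independently for each $p$.

Different primes can be treated separately. Suppose $w$ is to be added in order to change $E_p$, with a prescribed Frobenius $g$. Replace $g$ by a power with exponent $1$ modulo $p$ and $0$ modulo the other primes $p'$. Then $E_{p'}$ vanishes at $w$. The characters that satisfy the old conditions but may ramify at $w$ have an image in $H^1(\Gamma_w,\mathbb F_{p'})$ that meets the unramified line trivially. So this image is at most a line. Choose the framing modulo $p'$ outside of it. Then $E_{p'}$ does not change. For $g=1$, the same argument adds a place that changes no space at all, so $D_2$ can be made nonempty.

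We also use the following step. Suppose $\psi\in E_p$ is trivial at $P$ in case (1), or at the wild places in case (2). Add a place $w$ with $\psi(\mathrm{Frob}_w)\neq0$. If $\psi'$ lies in the new space, then $(\psi',\psi)_w=0$ by reciprocity. So $\psi'$ is unramified at $w$. The new space is therefore a hyperplane in the old one.

For (1), reciprocity shows that the image of $E_p$ in $\bigoplus_{v\in P}H^1(\Gamma_v,\mathbb F_p)$ is isotropic. So it has dimension at most $\#P$. The characters of $\Delta$ lie in $E_p$ and inject with dimension $\#P$. If $E_p$ is larger, it thus contains some $\psi\neq0$ that is trivial at $P$. The boundary pairs generate $Q$, so $\psi$ is nonzero on $\ker\rho$. Apply the step above with a Frobenius in $\ker\rho$, and repeat.

For (2), let $I$ be the image of $E_p$ in $\bigoplus_{v\in S_n}H^1(\Gamma_v,\mathbb F_p)$. By Poitou-Tate duality, $I$ is Lagrangian. Suppose there is $\lambda\in\Lambda\setminus I$. Choose $w$ such that

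$$\psi(\mathrm{Frob}_w)=\sum_{v\in S_n}(\lambda,\psi)_v$$

for all $\psi\in E_p$. Allow ramification at $w$. By Poitou-Tate duality, the wild restrictions now form the annihilator of those $\psi\in E_p$ that vanish at $w$. This annihilator contains $\lambda$. So there is a character $\psi_\lambda$ with wild restriction $\lambda$, and it is ramified at $w$ since $\lambda\notin I$.

Frame $w$ so that $\psi_\lambda(\ell_w)=0$. The new space contains $\psi_\lambda$ and all old characters with wild restriction in $\Lambda$. So $I\cap\Lambda$ grows, and eventually $I=\Lambda$. Finally, apply the step above until restriction to the wild places is injective. $\square$

Vanishing on a longitude is an analogue of Dehn filling. We do not yet know that $\theta$ preserves this condition. So we impose it by gluing two copies of the number ring.

**Lemma 4.9.** There are nonempty finite sets $B_1,B_2$ of framed tame places outside $P$, with $\rho$ trivial at the places of $B_1$, and a bijection $B_1\simeq B_2$ with the following property. Match each wild place with itself, and match $B_1$ with $B_2$ using the framings. Let $V$ be a finite $\mathbb F_p$-vector space and

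$$\psi_1:\Gamma_{S_n\cup P\cup B_1}\to V,\qquad\psi_2:\Gamma_{S_n\cup B_2}\to V$$

homomorphisms. Assume that at each pair of matched places, they agree up to an automorphism of $V$, which may depend on the place. Then $\psi_2=0$ and $\psi_1$ factors through $\rho$.

*Proof.* Given a finite set $S\supseteq S_n$, choose a prime $w$ that splits in the field of $\rho$ and in a large ray class field with modulus supported on $S$. Then $w=(\pi)$ for an $S$-trivial $\pi$, and all $\mathbb F_p$-characters of $\Gamma_S$ vanish at $w$. Frame $w$ by $\kappa_\pi$, and call it an *unknot* for $S$. We have

$$H^1(\Gamma_{S\cup\{w\}},\mathbb F_p)=H^1(\Gamma_S,\mathbb F_p)\oplus\mathbb F_p\kappa_\pi,$$

where $\kappa_\pi$ vanishes at $S$ and on $\ell_w$.

Starting from $S_n\cup P\cup D_1$, successively add a set $D_2^*$ of unknots in bijection with $D_2$. Starting from $S_n\cup D_2$, add a set $D_1^*$ of unknots in bijection with $D_1$. Set $B_1=D_1\cup D_2^*$ and $B_2=D_1^*\cup D_2$.

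Write $\psi_i=\psi_i^\circ+\psi_i^*$, where $\psi_i^\circ$ is unramified at the unknots and $\psi_i^*$ is a combination of their Kummer characters. At the unknots only $\psi_i^*$ is nonzero, and at the starting set only $\psi_i^\circ$ is nonzero. Both $\psi_1$ and $\psi_2$ vanish on the longitudes of their unknots. By the matching, $\psi_i^\circ$ vanishes on the longitudes at $D_i$.

By lemma 4.8 (2), the restriction of $\psi_2$ at a wild place $v$ lies in $\Lambda_v\otimes V$. This subspace is stable under automorphisms of $V$, so the same holds for $\psi_1$. By lemma 4.8 (1), $\psi_1^\circ$ factors through $\rho$. In particular it vanishes at the wild places and at $D_1$. The matching gives $\psi_2^*=0$ and, by lemma 4.8 (2), also $\psi_2^\circ=0$. The matching at $D_2^*$ then gives $\psi_1^*=0$. $\square$

**Proposition 4.10.** The groups $G$ and $G'$ have the same order. The map $\theta:\mathcal H(N)\to\mathcal H'(N')$ commutes with $\mathrm{SL}_2(\mathbb Z)$, and

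$$Z'_{\Delta_3}(\theta f_1,\theta f_2,\theta f_3)=Z_{\Delta_3}(f_1,f_2,f_3)$$

for all $f_i\in\mathcal H(N)$.

*Proof.* Let $\Delta$ be $\Delta_2$ or $\Delta_3$, and set $r=\#S_n+\#B_1\ge2$. Choose a finite set $W$ of further primes such that a homomorphism from $\Gamma_{S_n\cup P\cup B_1\cup B_2}$ to $G$ has image in $N$ as soon as its Frobenius elements at $W$ lie in $N$. Require the same for $G'$ and $N'$.

Define $\xi\in\bigotimes_{v\in S_n\cup B_2}\mathcal H_v$ by

$$\langle h,\xi\rangle=Z\big(h\otimes1_N^{\otimes W}\big)\quad\text{for all }h.$$

By unitarity, $\Theta\xi=\xi'$. Move $\xi$ from $B_2$ to $B_1$ using the framings. This commutes with $\Theta$, since $\Theta_v=\theta$ at all tame places. Insert $\xi$ at $S_n\cup B_1$, the $f_i$ at $P$, and $1_N$ at $W$. We claim that the result is

$$(\#G)^{r-1}Z_\Delta(f_1,f_2,\dots).\tag{4.4}$$

The result is a sum over pairs of homomorphisms

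$$\rho_1:\Gamma_{S_n\cup P\cup B_1}\to N,\qquad\rho_2:\Gamma_{S_n\cup B_2}\to N$$

that are conjugate under $G$ at each pair of matched places. We show that $\rho_2$ is trivial and $\rho_1$ factors through $\rho$.

Take a chief series $N=N_0\supseteq N_1\supseteq\cdots$ of $G$ below $N$. Each $V=N_j/N_{j+1}$ is elementary abelian and central in $N/N_{j+1}$. Assume inductively that $\rho_2$ has image in $N_j$ and that $\rho_1\equiv\beta\circ\rho$ modulo $N_j$ for some $\beta:\Delta\to N/N_j$.

The restrictions of $\rho_1$ at $P$ lift the images of the boundary pairs to commuting pairs in $N/N_{j+1}$. Since $V$ is central, commutators do not depend on the lifts. The group $\Delta$ has a presentation whose relations are commutators of boundary pairs, so $\beta$ lifts to $\tilde\beta:\Delta\to N/N_{j+1}$.

Modulo $N_{j+1}$, both $\psi_1=\rho_1\cdot(\tilde\beta\circ\rho)^{-1}$ and $\psi_2=\rho_2$ are homomorphisms to $V$. The map $\rho$ is trivial at the matched places, and $G$ acts linearly on $V$. So lemma 4.9 applies and completes the induction.

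The trivial homomorphism $\rho_2$ contributes $(\#G)^{r-1}$ times the canonical vector to the value of $\xi$ at the trivial local homomorphisms. Together with (4.3), this gives (4.4).

The same computation applies to the second pair. So

$$(\#G')^{r-1}Z'_\Delta(\theta f_1,\theta f_2,\dots)=(\#G)^{r-1}Z_\Delta(f_1,f_2,\dots).$$

For $\Delta_2$, both bilinear forms have norm 1. Hence $\#G=\#G'$, and $\theta$ commutes with $J$ on $\mathcal H(N)$. It also commutes with $T$, and therefore with $\mathrm{SL}_2(\mathbb Z)$. The case of $\Delta_3$ is the last claim. $\square$

### 4.3. Duality data

Let $A\subseteq G'$ be an abelian normal subgroup and $\mu\in C^2(A,\mathbb Q/\mathbb Z)$ a cochain with $d\mu=\omega'_{|A}$. Define a section $y_\mu$ by

$$y_\mu(\alpha)=\frac1{\#A}[\alpha^*\mu]$$

for $\alpha\in A\times A$, and by zero elsewhere. It does not change if a coboundary is added to $\mu$. It need not be invariant under $G'$.

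**Lemma 4.11.** The vector $y=\theta\delta$ equals $y_\mu$ for some $A$ and $\mu$.

*Proof.* By proposition 4.10, $y$ lies in $\mathcal H'(N')$ and is invariant under $\mathrm{SL}_2(\mathbb Z)$. Let $\check u$ be the translate of $u$ that is supported on the pairs $(z,1)$. Then $\theta$ sends the part of $\check u$ in $\mathcal H(N)$ to the part of $\check u'$ in $\mathcal H'(N')$. Directly from the definition,

$$Z_{\Delta_3}(\delta,\delta,f)=Z_{\Delta_3}(\delta,\check u,f)=\langle f,\delta\rangle .$$

Proposition 4.10 therefore gives

$$Z'_{\Delta_3}(y,y,f)=Z'_{\Delta_3}(y,\check u',f)=\langle f,y\rangle\tag{4.5}$$

for $f\in\mathcal H'(N')$. If $f$ vanishes on $N'\times N'$, all three terms are zero. So (4.5) holds for all $f\in\mathcal H'$.

Write $\{f_1,f_2,f_3\}(z;x_1,x_2,x_3)$ for the summand of $Z'_{\Delta_3}$ at the homomorphism with these values. Apply (4.5) to the restriction of $y$ to one conjugacy class of pairs. This gives

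$$\{y,\check u',y\}(z;x^{-1},1,x)=|y(z,x)|^2=\sum_{x_1x_2x=1}\{y,y,y\}(z;x_1,x_2,x).\tag{4.6}$$

Set $q(z)=y(z,1)$. Apply (4.5) to the restriction of $\check u'$ to one conjugacy class. By the cyclic symmetry of $\Delta_3$ and the first equality in (4.6),

$$q(z)=\sum_x|y(z,x)|^2.\tag{4.7}$$

In particular, $q$ is a nonzero, nonnegative class function. Invariance under $\mathrm{SL}_2(\mathbb Z)$ gives $y(1,x)=q(x)=q(x^{-1})$.

Now apply (4.5) to class functions $f$. A homomorphism with $z=1$ factors through a free group, so its vector $\mathrm{cs}$ is the product of the canonical vectors. Hence $q*q=q$ for the convolution on $G'$. A nonnegative idempotent has total mass 1, its support is a subgroup $A$, and it is constant on $A$ by the maximum principle. So $q=1_A/\#A$, and $A$ is normal.

By (4.7) and invariance, $y$ is supported on $A\times A$. Cauchy-Schwarz in (4.6) gives $|y(z,x)|\le q(z)$. So for $z\in A$, the sum (4.7) equals $1/\#A$ and has at most $\#A$ terms, each at most $1/(\#A)^2$. Therefore $A$ is abelian and $|y|=1/\#A$ on $A\times A$. Equation (4.6) now forces

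$$\{y,y,y\}=(\#A)^{-3}\tag{4.8}$$

at every homomorphism $\Delta_3\to A$.

Next we show that $\omega'_{|A}$ is a coboundary. The group $H_3(A,\mathbb Z)$ is generated by images of 3-tori and lens spaces. An element $g\in A$ acts on $\mathcal L(z,x)$ by the exponential of the value of $\pm\omega'$ on the 3-torus $(g,z,x)$. This action is trivial because $y$ is invariant and nonzero there. A lens space is a union of two solid tori. Each of them defines a unit vector in the line of the common boundary, and their ratio is the exponential of the value of $\pm\omega'$. By invariance under $\mathrm{SL}_2(\mathbb Z)$, both vectors equal $\#A\cdot y$. So $\omega'_{|A}=d\mu_0$ for some $\mu_0$.

The section $y_{\mu_0}$ is also invariant under $\mathrm{SL}_2(\mathbb Z)$, agrees with $y$ at the pairs $(z,1)$, and satisfies (4.8). So the ratio $\epsilon=y/y_{\mu_0}$ on $A\times A$ is multiplicative in the second variable. By invariance, it is multiplicative in the first variable too, and $\epsilon(z,z)=\epsilon(z,1)=1$. An alternating bicharacter is the commutator pairing of a 2-cocycle on $A$. Add this cocycle to $\mu_0$. $\square$

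**Lemma 4.12.** Assume $y_\mu$ is invariant under $G'$. There is a duality datum with $G'=A\rtimes_\gamma K$ and a cochain $b\in C^2(G',\mathbb Q/\mathbb Z)$ such that

$$\omega'=k^*e+a\cup k^*\hat\gamma+db$$

and $b_{|A}-\mu$ is a coboundary. If $n$ clears all denominators, the resulting duality from $(G',\omega')$ to the second pair of the datum sends $y_\mu$ to $\delta$.

*Proof.* Subtract the coboundary of an extension of $\mu$ to $G'$. Then $\omega'$ vanishes on $A$ and $\mu=0$. We may still subtract $db$ whenever $b_{|A}$ is a coboundary.

Set $K=G'/A$. Let $F^j$ consist of the cochains that depend on their last $j$ arguments only through $K$. By [16, chapter II], restricting the first $i$ arguments to $A$ identifies the term $E_1^{j,i}$ of this filtration with $C^j(K,H^i(A,\mathbb Q/\mathbb Z))$.

The class of $\omega'$ in $E_1^{0,3}$ vanishes, so $\omega'-db\in F^1$ for some $b$. Its restriction $b_{|A}$ is a cocycle. Since $E_1^{0,2}=H^2(A,\mathbb Q/\mathbb Z)$, we can choose $b$ so that $b_{|A}$ is a coboundary. So assume $\omega'\in F^1$. Then

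$$h_g(\omega')(s,t)=\omega'(s,t,g^{-1})$$

for $s,t\in A$. Invariance of $y_\mu$ says that this cocycle on $A$ vanishes on all tori, so it is a coboundary. Hence the class of $\omega'$ in $E_1^{1,2}$ vanishes. Cochains in $F^1$ are zero on $A$, so we may assume $\omega'\in F^2$.

Let $\hat\gamma\in C^2(K,\hat A)$ be the class of $\omega'$ in $E_1^{2,1}$, and write $G'=A\rtimes_\gamma K$. Since $da=-k^*\gamma$, the cochain $a\cup k^*\hat\gamma\in F^2$ has coboundary

$$-k^*(\gamma\cup\hat\gamma)-a\cup k^*d\hat\gamma\in F^3 .$$

It has the same class in $E_1^{2,1}$ as $\omega'$. So their difference lies in $F^3+dF^2$, which in degree 3 consists of the cochains $k^*e$. Now $d\omega'=0$ reads $k^*(de-\gamma\cup\hat\gamma)=a\cup k^*d\hat\gamma$. Restricting the first argument to $A$ gives $d\hat\gamma=0$, and then $de=\gamma\cup\hat\gamma$.

Apply the formula of proposition 2.6 to $y_\mu$. The result is supported on $\hat A\times\hat A$. There its value is the average of $\mathbf e(-\langle\alpha\cup\hat\alpha,[\mathbb T^2]\rangle)$ over $\alpha\in A\times A$, where $\mathbb T^2$ is the torus. This average is $1$ for $\hat\alpha=0$ and $0$ otherwise. $\square$

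Up to coboundaries, there are only finitely many $(A,\mu)$. Fix a datum and a cochain $b$ for each invariant one, and let $n_0$ clear their denominators. This completes the choice of $n_0$.

### 4.4. Rigidity

**Lemma 4.13.** Assume $\#G=\#G'$ and $\theta\delta=\delta'$. Then $(G,\omega)$ and $(G',\omega')$ are isomorphic.

*Proof.* Let $Q$ be a group of order dividing $n$ and $\tau\in H_3(Q,\mathbb Z)$. Take a surjection $\rho:\Gamma_F\to Q$ representing $\tau$. Choose a finite set of primes that split in $\rho$, such that every homomorphism from $\Gamma_{S_n}$ to $G$ or $G'$ that is trivial at these primes factors through $\rho$. Insert $\delta$ there, and insert a vector $h$ at the wild places. Denote by $h(1)$ its value at the trivial homomorphisms. Comparing the two theories gives

$$h(1)\sum_{\beta:Q\to G}\mathbf e(-\langle\beta^*\omega,\tau\rangle)=(\Theta h)(1)\sum_{\beta:Q\to G'}\mathbf e(-\langle\beta^*\omega',\tau\rangle).$$

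The case $Q=1$ shows $h(1)=(\Theta h)(1)$. So the two sums agree for all $Q$ and $\tau$.

Distinct classes in $H^3(Q,\mathbb Q/\mathbb Z)$ give linearly independent characters of $H_3(Q,\mathbb Z)$. Hence for every class $\eta$, the number $N(Q,\eta)$ of homomorphisms $\beta$ with $\beta^*[\omega]=\eta$ is the same for both pairs. Let $I(Q,\eta)$ count the injective ones. Sorting by the kernel gives

$$N(Q,\eta)=\sum_{M\trianglelefteq Q}\ \sum_{\bar\eta\mapsto\eta}I(Q/M,\bar\eta),$$

where $\bar\eta$ runs over the classes of $Q/M$ that inflate to $\eta$. By induction on $\#Q$, the numbers $I(Q,\eta)$ also agree.

Take $Q=G$ and $\eta=[\omega]$. The identity is counted for the first pair. So there is an injection $G\to G'$ that pulls $[\omega']$ back to $[\omega]$. It is bijective since the orders agree. $\square$

### 4.5. Examples

**Remark 4.14.** Let $n$ be admissible for both pairs and $n'$ a multiple of $n$. Every $n'$-field is an $n$-field, and framings for $n'$ reduce to framings for $n$, compatibly with lemma 2.4. So if there are dualities over all $n$-fields for a single admissible $n$, then the pairs are Morita equivalent.

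**Example 4.15.** Suppose $G$ has no nontrivial abelian normal subgroup, for instance $G=A_m$ or $G=S_m$ with $m\ge5$. Then every datum involving $G$ has $A=0$. So the arithmetic theory determines $(G,\omega)$ up to isomorphism, among all pairs.

**Example 4.16.** Mignard and Schauenburg found cocycles on $\mathbb Z/11\rtimes\mathbb Z/5$ whose Drinfeld centers are inequivalent but have the same modular data [17]. Luo and Tian found inequivalent centers for $(\mathbb Z/p)^3$ with $p\ge5$ that have the same invariants for all framed links with at most two components [18]. In both cases, there is a unitary map $\mathcal H\to\mathcal H'$ that respects the modular group and the fusion product. By theorem 4.1, for sufficiently divisible $n$ there is nevertheless no duality over any rich $n$-field.
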